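\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\K}{\mathcal K}
\newcommand{\zb}{\bar z}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Unstable minimal surfaces from invariant polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sagman and Smillie showed that in rank at least $3$ and genus at least $3$, every Hitchin component contains a representation with an unstable equivariant minimal surface. We give a short proof. We vary the surface along the gradients of the invariant polynomials, evaluated on the Higgs field. For these variations the second variation of area contains no derivative of the harmonic metric, so one application of the maximum principle replaces the asymptotic decoupling estimates for Hitchin's equations. The argument also gives the Sagman--Smillie index bound without a semisimplicity hypothesis on the Higgs field, and it extends to genus $2$.
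\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$, and let $G$ be a split real simple Lie group of adjoint type. A representation $\pi_1(\Sigma_g)\to G$ is called Hitchin if it can be deformed to the composition of a Fuchsian representation with a principal embedding $\mathrm{PSL}(2,\R)\to G$. For semisimple $G$ one asks this of each simple factor. These representations were introduced in \cite{Hi}, and the components they fill are the basic examples of higher Teichm\"uller spaces \cite{L0,FG}.

Labourie conjectured that a Hitchin representation determines a unique equivariant minimal surface in the symmetric space of $G$. Sagman and Smillie \cite{SS} disproved this by constructing unstable minimal surfaces. The purpose of this paper is to give a simpler proof of their theorem. Besides textbook facts about symmetric spaces, our construction of unstable surfaces quotes only the non-abelian Hodge correspondence and the existence of the Hitchin section.

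\subsection{The Labourie Conjecture}
Labourie proved that an equivariant minimal surface of least area always exists \cite{L1}. Uniqueness would identify the Hitchin component with a holomorphic vector bundle over Teichm\"uller space, compatibly with the mapping class group. In rank $2$ uniqueness holds, by work of Schoen \cite{Sc}, Loftin \cite{Lo} and Labourie \cite{L3,L2}. The first counterexample in rank $3$ was found by Markovi\'c \cite{Ma}, for $\mathrm{PSL}(2,\R)^3$ and large genus. Markovi\'c, Sagman and Smillie \cite{MSS} traced it to unstable minimal surfaces in $\R^3$, and treated $\mathrm{PSL}(2,\R)^n$ for all $n\geq 3$ and $g\geq 2$.

\subsection{Main result}
We call a map minimal if it is harmonic and weakly conformal. An equivariant minimal map is unstable if the second derivative of area is negative along some equivariant variation.

\begin{thma}[Sagman--Smillie]
Let $G$ be a split real semisimple Lie group of adjoint type and rank at least $3$, and give its symmetric space $N$ any invariant metric. For each $g\geq 3$, some Hitchin representation $\rho:\pi_1(\Sigma_g)\to G$ admits an unstable equivariant minimal immersion into $N$. This $\rho$ has at least two equivariant minimal surfaces.
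\end{thma}

The same then holds for any symmetric space of non-compact type on which $G$ acts faithfully by isometries. Indeed, such an action has a totally geodesic orbit \cite{Mos}, and this orbit is a copy of $N$.

Only the last step of the proof, the choice of an example, depends on the genus. A second example gives the following.

\begin{thm}\label{genus2}
Theorem A also holds for $g=2$.
\end{thm}

For $\mathrm{PSL}(2,\R)^n$ this is in \cite{MSS}. A disproof of the Labourie Conjecture in genus $2$ was announced in \cite{SS2}, as a future application of the estimates of that paper.

\subsection{Earlier proofs}
A Higgs bundle $(P,\phi)$ on a Riemann surface $S$ gives a ray of Higgs bundles $(P,R\phi)$, $R>0$, and hence a family of equivariant harmonic maps $h_R$. The eigenvalues of $\phi$ integrate to a multivalued harmonic map $f$ to a Euclidean space whose dimension is the rank of $G$. The strategy of \cite{SS} is to make $f$ an unstable minimal surface, to cut off a destabilizing variation near the points where eigenvalues collide, and to transplant it to $h_R$ for large $R$ as a section commuting with $\phi$. We keep this strategy.

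The difficulty is to compare the second variations of $h_R$ and $f$. The former involves the harmonic metric of $(P,R\phi)$, its connection, and a curvature term carrying a factor $R^2$. In \cite{SS} these are controlled by Mochizuki's asymptotic decoupling theorem \cite{Mo}, which says that the eigenspaces of $\phi$ become orthogonal and parallel at an exponential rate. For general $G$, one must also extend that theorem to repeated eigenvalues, embed $G$ in a product of special linear groups, and compare the two resulting limits by stratifying the Lie algebra. Mochizuki and Szab\'o \cite{MSz} later gave an easier proof of convergence of the harmonic metrics for generically regular semisimple Higgs bundles in the Hitchin section, and \cite{SS2} extends decoupling to all Higgs bundles. We use none of these results.

\subsection{The idea of the proof}
Suppose that $G=\mathrm{PSL}(n,\R)$, and let $s$ be a traceless polynomial in $\phi$ with smooth coefficients. We do not try to show that $s$ is nearly real. Instead we add the second variations of its real and imaginary parts and integrate by parts, following Micallef and Micallef--Moore \cite{Mi,MM}. The curvature term becomes $R^2|[\phi,s]|^2$, which is zero. The $(1,0)$-part of the connection survives only in the expressions
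\[
\tr(\phi^{k-1}\nabla_z\phi)=\tfrac1k\,\partial_z\tr(\phi^k),
\]
which do not depend on $R$. What remains is the integral of a fixed continuous function of the matrix of $\phi$ in a unitary frame.

So we need only know that at each point this matrix approaches the set of normal matrices, with no rate and no control of derivatives. That follows from Ahlfors' argument for the Schwarz lemma, applied once on the closed surface. For general $G$ we replace the powers of $\phi$ by the gradients of the invariant polynomials, and nothing else changes.

\subsection{The index of minimal maps}
The comparison gives the following bound. The terms are defined in sections \ref{higgs}, \ref{second} and \ref{limit}.

\begin{thmb}
Let $G$ be a connected semisimple Lie group with finite center and no compact factors. If $(P,\phi)$ is a polystable $G$-Higgs bundle that is minimal and not nilpotent, then
\[
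\liminf_{R\to\infty}\Ind(h_R)\geq\Ind(f).
\]
\end{thmb}

For stable and generically semisimple Higgs bundles this is \cite[Theorem B]{SS}. Since we assume no semisimplicity, our examples need not be put in general position.

\section{Preliminaries}

\subsection{Symmetric spaces and invariant polynomials}
Let $G$ be as in Theorem B, with maximal compact subgroup $K$ and Cartan decomposition $\g=\kk\oplus\p$. For the standard facts below, see \cite{He1,He2}.

An invariant metric on $N=G/K$ comes from an invariant form $\langle\cdot,\cdot\rangle$ on $\g$ that is a positive multiple of the Killing form on each simple ideal. We extend this form complex bilinearly, and write $\bar v$ for conjugation with respect to $\g$. We have Hermitian norms $|v|^2=\langle v,\bar v\rangle$ on $\p^\C$ and $|\xi|^2=-\langle\xi,\bar\xi\rangle$ on $\kk^\C$. For $u,v\in\p^\C$ we put
\[
|u\wedge v|^2=|u|^2|v|^2-|\langle u,\bar v\rangle|^2.
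\]
The curvature tensor of $N$ is $\mathrm{Rm}(X,Y)Z=-[[X,Y],Z]$.

Fix a maximal abelian subspace $\aaa\subset\p$. Its dimension $r$ is the rank of $G$, and every abelian subspace of $\p$ is $K$-conjugate into $\aaa$. The normalizer of $\aaa$ in $K$ acts on $\aaa$ through the Weyl group $W$. By Chevalley's theorems, the $K^\C$-invariant polynomials on $\p^\C$ restrict isomorphically onto the $W$-invariant polynomials on $\aaa^\C$, and they are freely generated by homogeneous polynomials $p_1,\dots,p_r$, of degrees $d_1,\dots,d_r$. Write $\bp=(p_1,\dots,p_r)$. The map $\bp:\aaa^\C\to\C^r$ is proper and surjective, and its fibers are the $W$-orbits.

The first lemma is a case of the Kempf--Ness theorem \cite{KN}.

\begin{lem}\label{norm}
Let $v\in\p^\C$ and $a\in\aaa^\C$ satisfy $\bp(v)=\bp(a)$. Then $|v|\geq|a|$, and
\[
|v|=|a|\iff[v,\bar v]=0\iff v\in K\cdot a.
\]
\end{lem}

\begin{proof}
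If $[v,\bar v]=0$, then the real and imaginary parts of $v$ commute, so an element of $K$ moves $v$ into $\aaa^\C$, and hence into $W\cdot a$. Thus $v\in K\cdot a$, which in turn gives $|v|=|a|$.

Now let $v$ be any point of least norm in the closed $K^\C$-invariant set $\bp^{-1}(\bp(a))$. With $\xi=[v,\bar v]=-\bar\xi$, we have
\[
0=\frac{d}{dt}\Big|_{t=0}|\exp(t\xi)\cdot v|^2=2\operatorname{Re}\langle[\xi,v],\bar v\rangle=2|\xi|^2.
\]
So the least norm is $|a|$, and $[v,\bar v]=0$ wherever it is attained.
\end{proof}

The gradient of $p_j$ is the map $p_j^\sharp:\p^\C\to\p^\C$ defined by $\langle p_j^\sharp(v),u\rangle=(dp_j)_v(u)$. It is $K^\C$-equivariant and homogeneous of degree $d_j-1$. The use of gradients to span centralizers goes back to Kostant \cite{Ko}.

\begin{lem}\label{gradient}
For $v\in\p^\C$ we have $[v,p_j^\sharp(v)]=0$. For $a\in\aaa^\C$, the vectors $p_j^\sharp(a)$ span the subspace of $\aaa^\C$ fixed by the stabilizer $W_a$.
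\end{lem}

\begin{proof}
For all $\xi\in\kk^\C$, invariance gives $0=\langle p_j^\sharp(v),[\xi,v]\rangle=\langle\xi,[v,p_j^\sharp(v)]\rangle$, which is the first claim. A generic element of $\aaa$ has centralizer $\aaa^\C$ in $\p^\C$, so the polynomial map $p_j^\sharp$ preserves $\aaa^\C$. There it is the gradient of $p_j|_{\aaa^\C}$. By equivariance, $W_a$ fixes $p_j^\sharp(a)$.

Conversely, let $W_a$ fix $u\in\aaa^\C$. Choose a polynomial $F$ on $\aaa^\C$ whose gradient is $u$ at $a$ and zero at the other points of $W\cdot a$. The invariant polynomial $|W_a|^{-1}\sum_{w\in W}F\circ w$ has gradient $u$ at $a$. It is a polynomial in the $p_j$, so by the chain rule $u$ is a combination of the $p_j^\sharp(a)$.
\end{proof}

\subsection{Higgs bundles and minimal maps}\label{higgs}
Let $S$ be a Riemann surface structure on $\Sigma_g$, with canonical bundle $\K$ and universal cover $\tilde S$. A $G$-Higgs bundle $(P,\phi)$ consists of a holomorphic principal $K^\C$-bundle $P$ and a holomorphic section $\phi$ of $V\otimes\K$, where $V=P\times_{K^\C}\p^\C$. It determines holomorphic sections $p_j(\phi)$ of $\K^{d_j}$ and $p_j^\sharp(\phi)$ of $V\otimes\K^{d_j-1}$. We call it nilpotent if all the $p_j(\phi)$ vanish identically, and minimal if $\langle\phi,\phi\rangle=0$.

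We need polystability only as the hypothesis of the next theorem. It is preserved by scaling $\phi$.

\begin{thm}[Non-abelian Hodge correspondence \cite{Hi0,Si,GGM}]\label{NAH}
If $(P,\phi)$ is polystable, there are a reduction of $P$ to $K$, a representation $\rho:\pi_1(S)\to G$, and a $\rho$-equivariant harmonic map $h:\tilde S\to N$ with the following properties. The reduction is the descent to $S$ of the pullback by $h$ of the $K$-bundle $G\to N$. Under the resulting identification of $V$ with $h^*TN\otimes\C$, the Levi-Civita connection $\nabla$ induces the holomorphic structure of $V$, and $\partial h=\phi$.
\end{thm}

In particular, $h$ is minimal exactly when $(P,\phi)$ is. The bracket, the bilinear form and the holomorphic structure on $V$ depend only on $P$. The conjugation, the norm and $\nabla^{1,0}$ depend on the reduction, which is also called the harmonic metric.

We compute in a local coordinate $z$, use $dz$ to trivialize $\K$, and leave the Lebesgue measure of $z$ implicit in integrals. For a section $s$ of $V$, the curvature formula and the Jacobi identity give
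\begin{equation}\label{ricci}
\langle(\nabla_{\zb}\nabla_z-\nabla_z\nabla_{\zb})s,\bar s\rangle=\langle[[\phi,\bar\phi],s],\bar s\rangle=|[\bar\phi,s]|^2-|[\phi,s]|^2.
\end{equation}
Taking $s=\phi$ yields $\partial_{\zb}\partial_z|\phi|^2=|\nabla_z\phi|^2+|[\phi,\bar\phi]|^2$. Since $\big|\partial_z|\phi|^2\big|\leq|\nabla_z\phi||\phi|$, we get the Bochner inequality
\begin{equation}\label{bochner}
\partial_{\zb}\partial_z\log|\phi|^2\geq\frac{|[\phi,\bar\phi]|^2}{|\phi|^2}\qquad\text{where }\phi\neq0.
\end{equation}

\section{The second variation along Hitchin rays}
In this section we prove Theorem B. Fix a Higgs bundle $(P,\phi)$ as in its statement.

\subsection{The second variation of area}\label{second}
Let $h$ be the minimal map given by Theorem \ref{NAH}. A real section $X$ of $V$, supported where $\phi\neq0$, defines equivariant maps $h^t=\exp_h(tX)$. Their area forms descend to $S$. Let $A(t)$ be the total area, and put $Q_h(X)=\frac14A''(0)$. The index $\Ind(h)$ is the largest dimension of a space of such sections on which $Q_h$ is negative definite.

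We extend $Q_h$ to a Hermitian form on complex sections by
\[
Q_h(X+iY)=Q_h(X)+Q_h(Y).
\]
A real quadratic form and its Hermitian extension have the same index, so we may compute $\Ind(h)$ with complex sections and complex dimensions. The following is a version of the formulas in \cite{Mi,MM,EM}.

\begin{prop}\label{secondvar}
If $s$ is a smooth section of $V$, supported where $\phi\neq0$, and $[\phi,s]=0$, then
\begin{equation}\label{Qh}
Q_h(s)=\int_S\frac{|\nabla_{\zb}s\wedge\phi|^2-|\langle\nabla_zs,\phi\rangle|^2}{|\phi|^2}.
\end{equation}
\end{prop}

\begin{proof}
First let $X$ be real. The area density of $h^t$ is $2\sqrt{e^2-|b|^2}$, where $e=|h^t_z|^2$ and $b=\langle h^t_z,h^t_z\rangle$. At $t=0$ we have $e=|\phi|^2$ and $b=0$, so the second derivative of the density is $2(\ddot e-|\dot b|^2/e)$. Also $\nabla_th^t_z=\nabla_zX$ and $\nabla_t\nabla_th^t_z=\mathrm{Rm}(X,\phi)X$ at $t=0$. Hence $\dot b=2\langle\nabla_zX,\phi\rangle$ and $\ddot e=2|\nabla_zX|^2+2|[\phi,X]|^2$, and
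\[
Q_h(X)=\int_S|\nabla_zX|^2+|[\phi,X]|^2-\frac{2|\langle\nabla_zX,\phi\rangle|^2}{|\phi|^2}.
\]
If $s=X+iY$ and $L$ is complex linear, then $|LX|^2+|LY|^2=\frac12(|Ls|^2+|L\bar s|^2)$. Applying this to each term,
\begin{align*}
Q_h(s)={}&\frac12\int_S\big(|\nabla_zs|^2+|[\bar\phi,s]|^2\big)+\frac12\int_S\big(|\nabla_{\zb}s|^2+|[\phi,s]|^2\big)\\
&-\int_S\frac{|\langle\nabla_zs,\phi\rangle|^2+|\langle\nabla_{\zb}s,\bar\phi\rangle|^2}{|\phi|^2}.
\end{align*}
By integration by parts, the left side of \eqref{ricci} has integral $\int_S|\nabla_{\zb}s|^2-|\nabla_zs|^2$. So the first two integrals above are equal. Setting $[\phi,s]=0$ gives \eqref{Qh}.
\end{proof}

\subsection{The Euclidean limit}\label{limit}
Put $q_j=p_j(\phi)$. The cameral curve of $\phi$ is
\[
C=\{a\in\aaa^\C\otimes\K_x:\ x\in S,\ p_j(a)=q_j(x)\text{ for all }j\}.
\]
It is a compact analytic subset of $\aaa^\C\otimes\K$, and each fiber of $C\to S$ is one $W$-orbit. We write $\theta(x)$ for any point of the fiber over $x$. The norm $|\theta|$ does not depend on this choice, and it is continuous because $C$ is compact.

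Choose a finite set $B\subset S$ such that, over $S-B$, the map $C\to S$ is an unbranched covering and $\theta\neq0$. Call this covering $C^*$. Over a disk in $S-B$ we always take $\theta$ to be a holomorphic section of $C^*$, called a branch. The branches over the disk are then the $w\theta$, $w\in W$. Two branches that agree at a point agree everywhere, so the stabilizer of $\theta(x)$ is constant on the disk.

Since $v\mapsto\langle v,v\rangle$ is an invariant polynomial, $\langle\theta,\theta\rangle=\langle\phi,\phi\rangle=0$. Thus $f=2\operatorname{Re}\int\theta$ is a multivalued minimal immersion of $S-B$ into $\aaa$.

\begin{defn}
The space $\Var(f)$ consists of the smooth, compactly supported, $W$-equivariant maps $X:C^*\to\aaa^\C$. Composing with a branch, we view $X$ locally as a function on $S-B$, and set
\begin{equation}\label{Qf}
Q_f(X)=\int_S\frac{|X_{\zb}\wedge\theta|^2-|\langle X_z,\theta\rangle|^2}{|\theta|^2}.
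\end{equation}
The integrand is independent of the branch. We write $\Ind(f)$ for the index of the Hermitian form $Q_f$.
\end{defn}

\begin{remark}
By the proof of Proposition \ref{secondvar} with all brackets zero, $Q_f$ is the second variation form of $f$. When $\phi$ is generically semisimple, $\Var(f)$ is the space of sections of the toral bundle of \cite{SS} with compact support in $S-B$. Removing finitely many points does not change the index of a minimal surface, so $\Ind(f)$ is the index considered there. The proofs below use only the formula \eqref{Qf}.
\end{remark}

\begin{lem}\label{expand}
Every $X\in\Var(f)$ can be written as $X=\sum_jc_j\,p_j^\sharp(\theta)$, where $c_j$ is a smooth section of $\K^{1-d_j}$ with compact support in $S-B$.
\end{lem}

\begin{proof}
Fix a branch $\theta$ over a disk. By equivariance, $X$ takes values in the constant subspace fixed by the stabilizer of $\theta$. By Lemma \ref{gradient}, the $p_j^\sharp(\theta)$ span this subspace at every point, so smooth coefficients $c_j$ exist on the disk. By equivariance they work for every branch. Patch them with a partition of unity.
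\end{proof}

\subsection{Convergence along the ray}
For each $R>0$, apply Theorem \ref{NAH} to $(P,R\phi)$. Let $h_R$ be the minimal map, and $|\cdot|_R$ the norm on $V$. Theorem B will follow from the next proposition.

\begin{prop}\label{converge}
Let $X=\sum_jc_j\,p_j^\sharp(\theta)$ be as in Lemma \ref{expand}, and let $s$ be the section $\sum_jc_j\,p_j^\sharp(\phi)$ of $V$. Then
\[
\lim_{R\to\infty}Q_{h_R}(s)=Q_f(X).
\]
\end{prop}

We need one estimate. Its proof is Ahlfors' argument \cite{Ah}, which Simpson used to bound a Higgs field in terms of its eigenvalues \cite{Si2}. Away from $B$, a version with a rate is contained in \cite[Theorem E]{SS2}.

\begin{lem}\label{ahlfors}
Let $\sigma|dz|^2$ be a smooth conformal metric on $S$ with $\sigma>|\theta|^2$ everywhere. For all sufficiently large $R$, we have $|\theta|^2\leq|\phi|_R^2\leq\sigma$ on $S$. Consequently $|\phi|_R\to|\theta|$ uniformly.
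\end{lem}

\begin{proof}
The lower bound is Lemma \ref{norm}. Choose constants $0<c<1$ and $M>0$ with $|\theta|^2\leq c^2\sigma$ and $\partial_{\zb}\partial_z\log\sigma\leq M\sigma$ on $S$. The set of pairs $(v,a)\in\p^\C\times\aaa^\C$ with
\[
\bp(v)=\bp(a),\qquad|v|=1,\qquad|a|\leq c
\]
is compact, and $[v,\bar v]\neq0$ on it by Lemma \ref{norm}. So $|[v,\bar v]|^2\geq\delta$ on this set, for some $\delta>0$.

Suppose that the maximum of $|\phi|_R^2/\sigma$ exceeds $1$. At a maximum point, in a frame of the reduction for $R$, the pair $(\phi,\theta)/|\phi|_R$ lies in the set above. Applying \eqref{bochner} to $R\phi$ at that point,
\[
M\sigma\geq\partial_{\zb}\partial_z\log\sigma\geq\partial_{\zb}\partial_z\log|\phi|_R^2\geq\delta R^2|\phi|_R^2>\delta R^2\sigma.
\]
This is impossible once $R^2\geq M/\delta$. The last claim follows because $|\theta|^2$ is continuous, so that $\sigma$ can be taken uniformly close to it.
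\end{proof}

\begin{proof}[Proof of Proposition \ref{converge}]
By Lemma \ref{gradient} we have $[\phi,s]=0$, and $\phi\neq0$ on $S-B$, so Proposition \ref{secondvar} applies to $h_R$. The factor $R$ in $\partial h_R=R\phi$ cancels from \eqref{Qh}. We compute the two terms in which $s$ is differentiated.

Since $p_j^\sharp(\phi)$ and $p_j^\sharp(\theta)$ are holomorphic,
\[
\nabla_{\zb}s=\sum_j(c_j)_{\zb}\,p_j^\sharp(\phi),\qquad X_{\zb}=\sum_j(c_j)_{\zb}\,p_j^\sharp(\theta).
\]
Euler's identity gives $\langle p_j^\sharp(\phi),\phi\rangle=d_jq_j$. In a local frame, $\nabla_z\phi=\phi_z+[\xi,\phi]$ with $\xi$ valued in $\kk^\C$, so the chain rule and the invariance of $p_j$ give $\langle p_j^\sharp(\phi),\nabla_z\phi\rangle=(q_j)_z$. Hence, for every $R$,
\[
\langle\nabla_zs,\phi\rangle=\partial_z\langle s,\phi\rangle-\langle s,\nabla_z\phi\rangle=\sum_j\big(d_j(c_jq_j)_z-c_j(q_j)_z\big).
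\]
Call the right side $\beta$. The same computation with $\theta$ and $\partial_z$ in place of $\phi$ and $\nabla_z$ gives $\langle X_z,\theta\rangle=\beta$.

For $x$ in a coordinate disk in $S-B$ and $0\neq v\in\p^\C$, set
\[
F_x(v)=\frac{\big|\sum_j(c_j)_{\zb}(x)\,p_j^\sharp(v)\wedge v\big|^2-|\beta(x)|^2}{|v|^2}.
\]
This function is continuous in $(x,v)$, $K$-invariant in $v$, and independent of $R$. The integrand of $Q_f(X)$ at $x$ is $F_x(\theta(x))$. That of $Q_{h_R}(s)$ is $F_x(v_R)$, where $v_R\in\p^\C$ represents $\phi(x)$ in a frame of the reduction for $R$.

We have $\bp(v_R)=\bp(\theta(x))$, and $|v_R|\to|\theta(x)|$ by Lemma \ref{ahlfors}. So $v_R$ stays bounded as $R\to\infty$, and by Lemma \ref{norm} all its limit points lie in $K\cdot\theta(x)$. Therefore $F_x(v_R)\to F_x(\theta(x))$. Finally, for large $R$, Lemma \ref{ahlfors} bounds $|v_R|$ above and away from zero, uniformly on the supports of the $c_j$. Dominated convergence completes the proof.
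\end{proof}

\begin{proof}[Proof of Theorem B]
Let $E\subset\Var(f)$ be a finite dimensional subspace on which $Q_f$ is negative definite. Choose the $c_j$ of Lemma \ref{expand} on a basis of $E$ and extend linearly, so that $X\mapsto s$ is linear. By Proposition \ref{converge}, the Hermitian forms $X\mapsto Q_{h_R}(s)$ on $E$ converge to $Q_f$, so they are negative definite for large $R$. In particular $X\mapsto s$ is injective, and $\Ind(h_R)\geq\dim E$ for such $R$.
\end{proof}

\section{Unstable minimal surfaces for Hitchin representations}
From now on $G$ is split and of adjoint type. We recall two theorems on Hitchin representations, and then prove Theorem A and Theorem \ref{genus2}.

\subsection{The Hitchin section and area minimizers}

\begin{thm}[Hitchin, sections 5 and 7 of \cite{Hi}]\label{hitchin}
Given $q_j\in H^0(S,\K^{d_j})$ for $j=1,\dots,r$, there is a polystable $G$-Higgs bundle $(P,\phi)$ such that $p_j(\phi)=q_j$, the field $\phi$ has no zeros, and the representation of $(P,R\phi)$ is Hitchin for every $R>0$.
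\end{thm}

Here $(P,\phi)$ is the value of the Hitchin section at $(q_j)$, and $(P,R\phi)$ is isomorphic to its value at $(R^{d_j}q_j)$. Hitchin treats simple groups, and for semisimple $G$ one takes the product over the factors.

\begin{thm}[Labourie \cite{L1}]\label{labourie}
Every Hitchin representation admits an equivariant minimal map, for some complex structure on $\Sigma_g$, that has least area among all smooth equivariant maps.
\end{thm}

Labourie obtains this map by minimizing energy over Teichm\"uller space, having shown that the energy is proper for well-displacing representations. Hitchin representations into any simple $G$ are Anosov \cite{L0,FG,GLW}, and hence well-displacing \cite[Theorem 1.7]{GW}. For semisimple $G$, the energy is a positive combination of the energies of the factors, so it is again proper. We use Theorem \ref{labourie} only for the last sentence of Theorem A.

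\subsection{Genus at least three}
The Euclidean input is the classical instability of a non-planar periodic minimal surface in $\R^3$ under its unit normal, which is also the starting point of \cite{MSS,SS}. We use the Weierstrass representation. Put
\[
\nu(z)=\big(1-z^2,\ i(1+z^2),\ 2z\big),\qquad n(z)=\frac{\big(z+\zb,\ -i(z-\zb),\ |z|^2-1\big)}{1+|z|^2}.
\]
The map $n$ is inverse stereographic projection onto the unit sphere of $\R^3$. Direct computation gives
\begin{equation}\label{weierstrass}
\langle\nu,\nu\rangle=0,\qquad\langle n,\nu\rangle=0,\qquad n_{\zb}=\frac{\nu}{(1+|z|^2)^2}.
\end{equation}
The values of $\nu$ on any nonempty open set span $\C^3$.

\begin{proof}[Proof of Theorem A]
Since $r\geq3$, we can identify $\R^3$ isometrically with a subspace of $\aaa$. Let $S$ be the genus $g$ curve $y^2=z^{2g+2}-1$. The forms $z^k\,dz/y$ are holomorphic on $S$ for $0\leq k\leq g-1$. As $g\geq3$, the $\aaa^\C$-valued form
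\[
\theta=\nu(z)\,\frac{dz}{y}
\]
is holomorphic. Let $(P,\phi)$ be given by Theorem \ref{hitchin} with $q_j=p_j(\theta)$. It is not nilpotent, and it is minimal because $\langle\phi,\phi\rangle=\langle\theta,\theta\rangle=0$. The form $\theta$ is a global branch of its cameral curve. Choose $B$ as in section \ref{limit}, large enough that $z$ is a local coordinate at every point of $S-B$.

For a smooth real function $\chi$ with compact support in $S-B$, define $X\in\Var(f)$ to be $\chi\,wn(z)$ on the branch $w\theta$. This is well defined: if $w\theta=\theta$ on an open set, then $w$ fixes $\nu(z)$ for an open set of $z$, and so fixes $\R^3$ pointwise. By \eqref{weierstrass}, $n$ is a real unit vector orthogonal to $\theta$, while $n_{\zb}$ is a multiple of $\theta$ and $n_z$ is a multiple of $\bar\theta$. On the branch $\theta$ we therefore have $|X_{\zb}\wedge\theta|=|\chi_z||\theta|$ and $|\langle X_z,\theta\rangle|=|\chi||n_z||\theta|$. Thus
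\begin{equation}\label{normal}
Q_f(X)=\int_S|\chi_z|^2-\int_S\chi^2|n_z|^2.
\end{equation}

We take $\chi$ to be a logarithmic cutoff. Choose small disjoint coordinate disks $|u|<1$ centered at the points of $B$, and a smooth function $\psi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\epsilon<1$, let $\chi=\psi(\log|u|/\log\epsilon)$ on these disks and $\chi=1$ elsewhere. On each disk, $\chi_u$ is supported in $\epsilon^2\leq|u|\leq\epsilon$ and is $O(1/|u\log\epsilon|)$. So the first integral in \eqref{normal} is $O(1/|\log\epsilon|)$. The second is at least the integral of $|n_z|^2$ outside the disks, a positive constant. Hence $Q_f(X)<0$ for small $\epsilon$.

By Theorem B, $h_R$ is unstable for large $R$. By Theorem \ref{hitchin}, it is an immersion and its representation is Hitchin. An unstable map does not minimize area, so Theorem \ref{labourie} gives a second equivariant minimal surface, of strictly smaller area.
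\end{proof}

\subsection{Genus two}
In genus $2$ we let $\theta$ have monodromy. We keep the monodromy inside $\mathrm{SO}(3)$, so that the unit normal is still an equivariant variation. This device is used for $\mathrm{PSL}(2,\R)^3$ in \cite[Theorem D]{MSS}.

\begin{proof}[Proof of Theorem \ref{genus2}]
Take $\R^3\subset\aaa$ to be the span of three linearly independent roots, with reflections $w_1,w_2,w_3\in W$. The elements $w_1w_2$ and $w_2w_3$ fix the orthogonal complement of $\R^3$, and they rotate $\R^3$ nontrivially about different axes. So they generate a subgroup $\Gamma\subset W$ that is a non-cyclic finite subgroup of $\mathrm{SO}(3)$.

Let $\Gamma$ act on $\mathbb P^1$ by the M\"obius transformations for which $n(\gamma\zeta)=\gamma n(\zeta)$. As for every non-cyclic finite rotation group, the quotient map is a rational function $t$ with exactly three critical values. We normalize these to be the cube roots of unity. By \eqref{weierstrass}, the holomorphic $\C^3$-valued vector field $\nu(\zeta)/d\zeta$ on $\mathbb P^1$ is $\overline\partial n$ divided by the round metric $|d\zeta|^2/(1+|\zeta|^2)^2$. It is therefore $\Gamma$-equivariant.

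Let $S$ be the curve $y^2=z^6-1$. The function $z^2:S\to\mathbb P^1$ has ten critical points, each of local degree $2$. Six are the points with $y=0$, and these make up the preimage of the cube roots of unity. The other four lie over $z=0,\infty$, and they are simple zeros of the holomorphic quadratic differential $\eta=z\,dz^2/y^2$. Away from the ten points, the equation $t(\zeta)=z^2$ has locally biholomorphic solutions $\zeta$, any two of which differ by an element of $\Gamma$. So
\[
\theta=\nu(\zeta)\,\frac{\eta}{d\zeta}
\]
is a holomorphic $1$-form there, well defined up to $\Gamma$, and $q_j=p_j(\theta)$ is single valued.

We claim that $\theta$ is bounded near each of the ten points. Its norm is a constant times $|\eta|$ divided by the spherical derivative of $\zeta$. In suitable local coordinates on $S$ and $\mathbb P^1$, the map $\zeta$ is $u\mapsto u^{2/m}$, where $m$ is the local degree of $t$. Its spherical derivative is thus comparable to $|u|^{2/m-1}$. At the six points with $y=0$ we have $m\geq2$, so this is bounded below. At the other four we have $m=1$, and the zero of $\eta$ compensates. This proves the claim, and so the $q_j$ extend holomorphically to $S$.

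Now repeat the proof of Theorem A with these $q_j$, with the ten points included in $B$, and with $n(\zeta)$ in place of $n(z)$. Replacing $\zeta$ by $\gamma\zeta$ multiplies both $\theta$ and $n(\zeta)$ by $\gamma$, so $X$ is again well defined. Formula \eqref{normal} and the rest of the argument are unchanged.
\end{proof}

\end{document}
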